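# Threshold norm and stability of three-dimensional solitons in spin-orbit-coupled condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-orbit coupling of the Weyl type has been predicted to support metastable three-dimensional solitons in a self-attractive binary condensate at all norms $0\le N\le N_{\max}$. We prove that such solitons exist and are nonlinearly stable, and that, contrary to the prediction, they require a finite minimum norm. All local energy minima lie in an explicit energy well. Its bottom is attained for $N_{\min}<N<N_{\max}$, and is not attained below or above this interval. For coupling strength $\lambda$ and equal self- and cross-attraction, $4/\sqrt5\le\lambda N_{\min}\le15/8$ and $\lambda N_{\max}>6.88$. For isotropic semi-vortices and mixed modes the threshold is exactly $15/(8\lambda)$. Explicit bounds hold for every strength of the cross-attraction. When its relative strength is at most 3, $\lambda N_{\min}$ equals the inverse of the sharp constant in a Fourier extension inequality for spinors. We also prove that all inputs of sufficiently small norm in the well disperse.

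**Acronyms**

2D, 3D – two-, three-dimensional
GP – Gross-Pitaevskii (equation)
MM – mixed mode
SOC – spin-orbit coupling
SV – semi-vortex

## Introduction: 3D solitons and the question of their minimum norm

Cubic self-attraction makes the energy of a 3D condensate unbounded from below, so a soliton can at best be a local energy minimum. One of the principal results reviewed in Ref. [1] is that SOC creates such minima in free space. It is due to Zhang, Zhou, Malomed and Pu [2], who used a variational approximation and simulations. Both works state that these solitons, of the SV and MM types, fill the interval $0\le N\le N_{\max}$, with no threshold.

In 2D there is indeed no threshold, as was found in Ref. [3] and proved by Inui [4]. Later 3D studies addressed lower-dimensional SOC [5], atomic-molecular mixtures and lattices [6]. We know of no proof of existence or stability for the 3D model of Ref. [2].

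The closest rigorous results concern the scalar fourth-order Schrödinger equation, whose linear spectrum also has its minimum on a sphere. For that equation, Fernández, Jeanjean, Mandel and Mariş [7] derived interpolation inequalities from the Stein-Tomas theorem and deduced positive thresholds. They also constructed local minima below a certain norm, provided that binding occurs there. Lenzmann and Weth [8] and Klein and Roudenko [9] related the band-edge asymptotics to the scalar Stein-Tomas constant.

We adopt the decomposition into momentum shells used in Refs. [7, 8]. Two further problems must be solved for the SOC system. First, the extension constant for spinors differs from the scalar one found by Foschi [10], and has to be estimated (Section II). Second, one must show that binding sets in before the collapse destroys the energy well, which requires explicit constants (Section III). Sections IV and V then treat the dynamics, existence and stability.

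## I. The model and the main results

### A. The GP equation and its energy well

The model of Refs. [1, 2] for $\Psi=(\psi_+,\psi_-)^T$ is

$$
i\Psi_t=\tfrac12\left(P^2-2\lambda P\right)\Psi-G(\Psi),\qquad P\equiv i\boldsymbol\sigma\cdot\nabla,\qquad G_\pm=\left(|\psi_\pm|^2+\eta|\psi_\mp|^2\right)\psi_\pm . \tag{1}
$$

Here $\boldsymbol\sigma$ is the vector of Pauli matrices, $P^2=-\nabla^2$, $\lambda>0$ and $\eta\ge0$. We work in $H^1(\mathbb R^3;\mathbb C^2)$. The conserved norm and energy are $N=\|\Psi\|_2^2$ and $E=\frac12(K-V-\lambda^2N)$, where

$$
K=\|(P-\lambda)\Psi\|_2^2,\qquad V=\int\left(|\psi_+|^4+|\psi_-|^4+2\eta|\psi_+\psi_-|^2\right)d^3x .
$$

Note that

$$
V\le\kappa\|\Psi\|_4^4,\qquad \kappa\equiv\max\{1,(1+\eta)/2\}. \tag{2}
$$

By rescaling, $\lambda$ and $N$ enter only through $\lambda N$. All proofs are written for $\lambda=1$.

A *metastable soliton* is a local minimum of $E$ at fixed $N>0$. The *well* is the set of states with $K<\lambda^2N$.

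**Lemma 1.** *Every metastable soliton lies in the well and satisfies $K\le2V$.*

*Proof.* Put $a=\|P\Psi\|_2^2$ and $b=\langle\Psi,P\Psi\rangle$. Along the dilations $s^{3/2}\Psi(sx)$,

$$
K-V=as^2-2bs+N-V(\Psi)s^3 . \tag{3}
$$

This cubic has a local minimum at $s=1$ only if

$$
3V=2(a-b) \tag{4}
$$

and $a>3V$. Hence $a<2b$, which means $K<N$.

Next, a stationary state with chemical potential $\mu$ obeys $(P-1)^2\Psi+\varepsilon\Psi=2G$, where $\varepsilon\equiv-2\mu-1$. Therefore

$$
K+\varepsilon N=2V. \tag{5}
$$

The second variation of $K-V+\varepsilon N$ is nonnegative on perturbations orthogonal to $\Psi$. Take any $\varphi\in H^1$, translate it to infinity, and subtract its projection on $\Psi$, which tends to zero. In the limit we get $K(\varphi)+\varepsilon N(\varphi)\ge0$. The ratio $K(\varphi)/N(\varphi)$ can be arbitrarily small, so $\varepsilon\ge0$. ∎

We call a minimizer of $E$ in the well, at fixed $N$, an *optimal soliton*. It is metastable because the well is open. By Lemma 1, no metastable soliton with the same norm has lower energy.

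### B. The results

**Theorem 1.** *For every $\eta\ge0$ there are finite numbers $N_{\min}<N_{\max}$ satisfying*

$$
\frac4{\sqrt5}\le\kappa\lambda N_{\min}\le2,\qquad \kappa\lambda N_{\max}>\frac{81\sqrt3\,\pi}{64}\approx6.887, \tag{6}
$$

*with the following properties.*

*(a) Optimal solitons exist for $N_{\min}<N<N_{\max}$, and have $E<-\lambda^2N/2$ and $\mu<-\lambda^2/2$. There are none for $N<N_{\min}$ or $N>N_{\max}$.*

*(b) For $N_{\min}<N<N_{\max}$, the set of optimal solitons is stable against arbitrary small perturbations: inputs sufficiently close to it in $H^1$ generate global solutions that remain within any prescribed distance of it.*

*(c) For $N<N_{\min}/2$ there is no metastable soliton of any kind.*

To identify $N_{\min}$, let $d\omega$ be the uniform probability measure on the unit sphere. We call a spinor function $f(\omega)$ *helical* if $(\boldsymbol\sigma\cdot\omega)f=-f$. The wave

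$$
\check f(x)=\int e^{i\omega\cdot x}f(\omega)\,d\omega
$$

then satisfies $P\check f=\check f$, so it lies at the bottom of the linear band. With $\|f\|^2=\int|f|^2d\omega$, define

$$
S_\eta=\sup_{f\ \text{helical}}\frac{V(\check f)}{\pi^2\|f\|^4}. \tag{7}
$$

In this normalization the scalar constant of Ref. [10] equals 1.

At $\eta=1$, Eq. (1) admits stationary states with an isotropic density,

$$
\Psi=\left[A(r)-iB(r)\,\boldsymbol\sigma\cdot\hat x\right]\chi_0, \tag{8}
$$

where $A,B$ are real, $r=|x|$, $\hat x=x/r$, and $\chi_0$ is a fixed unit spinor. They are SVs for $\chi_0=(1,0)^T$ and MMs for $\chi_0=(1,1)^T/\sqrt2$.

**Theorem 2.** *(a) For $0\le\eta\le3$,*

$$
\lambda N_{\min}=1/S_\eta ,
$$

*and there is no optimal soliton at $N=N_{\min}$. As $N\downarrow N_{\min}$ the solitons delocalize: both $V$ and $\mu+\lambda^2/2$ are $O\big((N-N_{\min})^2\big)$.*

*(b) For $\eta=1$, we have $4/\sqrt5\le\lambda N_{\min}\le15/8$. The well contains stationary states (8) with $E<-\lambda^2N/2$ for every $15/8<\lambda N\le81\sqrt3\pi/64$, and contains none for $\lambda N\le15/8$.*

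**Theorem 3.** *There is $N_0(\eta)>0$ such that every input in the well with $\lambda N<N_0$ disperses. The solution is global, has $\iint|\Psi|^4d^3x\,dt<\infty$, and approaches solutions of the linearized equation in $H^1$ as $t\to\pm\infty$.*

Theorem 3 excludes moving and breathing solitons of small norm in the well, as well as quiescent ones.

## II. Waves at the bottom of the linear band

**Proposition 1.** *We have $8/15\le S_1\le\sqrt5/4$, and $S_\eta\ge\kappa/2$ for all $\eta\ge0$.*

### A. Four-wave resonances

Under $d\omega\,d\omega'$, the sum $\xi=\omega+\omega'$ has density $1/(8\pi|\xi|)$ in the ball $|\xi|<2$. Define a probability measure $\Sigma$ on quadruples of unit vectors as follows. Choose $\xi$ with a uniformly distributed direction and with $|\xi|/2$ uniform in $[0,1]$. Then choose, uniformly and independently, pairs with $\omega_1+\omega_2=\xi$ and $\omega_3+\omega_4=-\xi$.

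For bounded $h$, put $H(x)=\iint e^{i(\omega+\omega')\cdot x}h(\omega,\omega')\,d\omega\,d\omega'$. Plancherel's theorem gives, for two such functions,

$$
\int HH'\,d^3x=\pi^2\int h(\omega_1,\omega_2)\,h'(\omega_3,\omega_4)\,d\Sigma . \tag{9}
$$

Taking $h,h'$ to be products shows that $\Sigma$ is invariant under all permutations of the four vectors.

Put $c_{ij}=|\omega_i+\omega_j|/2$. By construction $c_{12}=c_{34}$, and the pair $(\omega_1,\omega_2)$ has the law $d\omega_1d\omega_2/(2c_{12})$. Since $\sum_j\omega_j=0$,

$$
c_{12}^2+c_{13}^2+c_{14}^2=1 . \tag{10}
$$

The use of this identity to cancel the singular factor $1/c_{12}$ is Foschi's idea [10].

### B. The upper bound

It suffices to consider bounded helical $f$ with $\|f\|=1$. Let $\Psi=\check f$, and let $J(u,v)^T=(-\bar v,\bar u)^T$ be time reversal, which anticommutes with $\boldsymbol\sigma$. The density is the determinant of the matrix with columns $\Psi$ and $J\Psi$:

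$$
|\Psi|^2=\det(\Psi,J\Psi)=\det\check F,\qquad F(\omega)\equiv\big(f(\omega),\,Jf(-\omega)\big).
$$

Both columns of $F$ are helical. Hence $F=\chi(\omega)\alpha(\omega)^T$, where $\chi$ is a unit helical spinor and $\alpha\in\mathbb C^2$. Write

$$
\alpha\alpha^\dagger=g^2\,(1+\boldsymbol\sigma\cdot\mathbf n),\qquad g\ge0,\quad|\mathbf n|=1 .
$$

The matrix $F^\dagger F=\overline{\alpha\alpha^\dagger}$ has diagonal entries $|f(\pm\omega)|^2$. Its off-diagonal entry $\langle f(\omega),Jf(-\omega)\rangle$ is odd in $\omega$. Therefore $g$ is even, $\mathbf n$ is odd, and $\int g^2d\omega=1$.

Expanding the determinant shows that $|\Psi|^2$ has the form $H$ above, with

$$
h=\tfrac12\det(\chi,\chi')\det(\alpha,\alpha').
$$

Put $\nu_{ij}=\mathbf n_i\cdot\mathbf n_j$, where subscripts denote values at $\omega_i,\omega_j$. Then

$$
|\det(\chi_1,\chi_2)|^2=1-c_{12}^2,\qquad|\det(\alpha_1,\alpha_2)|^2=2g_1^2g_2^2(1-\nu_{12}).
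$$

Let $\mathcal G=g_1g_2g_3g_4$. Equation (9) and the inequality $2\sqrt{(1-\nu_{12})(1-\nu_{34})}\le2-\nu_{12}-\nu_{34}$ give

$$
\pi^{-2}\|\Psi\|_4^4\le\frac12\int\mathcal G\,(1-c_{12}^2)(1-\nu_{12})\,d\Sigma .
$$

By Eq. (10) and permutation symmetry, the right-hand side equals

$$
\int\mathcal G\,c_{13}^2(1-\nu_{12})\,d\Sigma=\int\mathcal G\,c_{12}^2(1-\nu_{13})\,d\Sigma=\int\mathcal G\,c_{12}^2\left[1-\frac{(\mathbf n_1+\mathbf n_2)\cdot(\mathbf n_3+\mathbf n_4)}4\right]d\Sigma .
$$

The last integrand is $c_{12}^2$ times the scalar product of two vectors in $\mathbb R^4$,

$$
g_1g_2\Big(1,\ \frac{\mathbf n_1+\mathbf n_2}2\Big)\quad\text{and}\quad g_3g_4\Big(1,\ -\frac{\mathbf n_3+\mathbf n_4}2\Big).
$$

We bound this product by half the sum of the squared lengths and use the law of $(\omega_1,\omega_2)$:

$$
\pi^{-2}\|\Psi\|_4^4\le\iint g_1^2g_2^2\,\frac{c_{12}\,(3+\nu_{12})}4\,d\omega_1d\omega_2 .
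$$

The substitution $\omega_2\to-\omega_2$ preserves $g_2$ and maps $(c,\nu)$ to $(\sqrt{1-c^2},-\nu)$. The kernel may therefore be replaced by

$$
\frac{c\,(3+\nu)+\sqrt{1-c^2}\,(3-\nu)}8\le\frac{\sqrt{18+2\nu^2}}8\le\frac{\sqrt5}4 .
$$

This proves $S_1\le\sqrt5/4$.

### C. Spherical waves and narrow beams

The spherical wave $f_0=(1-\boldsymbol\sigma\cdot\omega)\chi_0/\sqrt2$ has $\|f_0\|=1$ and

$$
\check f_0=\left[j_0(r)-ij_1(r)\,\boldsymbol\sigma\cdot\hat x\right]\chi_0/\sqrt2,
$$

where $j_0,j_1$ are spherical Bessel functions. Its density $(j_0^2+j_1^2)/2$ corresponds to $h=(1-\omega_1\cdot\omega_2)/2=1-c_{12}^2$. By Eq. (9),

$$
\pi^{-2}\|\check f_0\|_4^4=\int_0^1(1-c^2)^2dc=\frac8{15}. \tag{11}
$$

For the last assertion we use the usual concentration on a small cap, cf. Ref. [11]. Take $f=e^{-(1-\omega\cdot\mathbf e)/\vartheta^2}\chi(\omega)$, with $\chi$ continuous at the unit vector $\mathbf e$. Let $z$ be the coordinate along $\mathbf e$. As $\vartheta\to0$, we have $\vartheta^{-2}\|f\|^2\to1/4$ and, pointwise,

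$$
\vartheta^{-2}e^{-iz/\vartheta^2}\check f\Big(\frac{x_\perp}\vartheta,\frac z{\vartheta^2}\Big)\to\frac{\chi(\mathbf e)}{2(1+iz)}\exp\left[-\frac{x_\perp^2}{2(1+iz)}\right].
$$

The limit has $V=w\pi^2/32$, where $w=1$ for $\mathbf e$ along the spin quantization axis and $w=(1+\eta)/2$ for $\mathbf e$ perpendicular to it. Fatou's lemma gives $S_\eta\ge w/2$ in both cases. ∎

## III. The nonlinear energy of localized states

### A. Momentum shells

Let $\hat\Psi$ be the unitary Fourier transform. For real $k$, define the helical function

$$
f_k(\omega)=\sqrt\pi\,|k|\,(1-\boldsymbol\sigma\cdot\omega)\hat\Psi(k\omega).
$$

Positive and negative $k$ represent the lower and upper bands. The map $\Psi\mapsto(f_k)$ is unitary and turns $P$ into multiplication by $k$:

$$
\Psi(x)=\frac1{\pi\sqrt2}\int_{\mathbb R}|k|\,\check f_k(kx)\,dk,\qquad N=\int\|f_k\|^2dk,\qquad K=\int(k-1)^2\|f_k\|^2dk. \tag{12}
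$$

Accordingly, an operator $m(P)$ acts by convolution with

$$
\mathcal K_m(x)=\frac1{4\pi^2}\int_{\mathbb R}k^2m(k)\left[j_0(kr)-ij_1(kr)\,\boldsymbol\sigma\cdot\hat x\right]dk, \tag{13}
$$

understood as a distribution.

For $0\le\eta\le3$, the functional $V^{1/4}$ is a norm. Indeed,

$$
p^4+q^4+2\eta p^2q^2=\Big(1-\frac\eta3\Big)(p^4+q^4)+\frac\eta6\left[(p+q)^4+(p-q)^4\right],
$$

so the fourth root of this expression is a norm on $\mathbb R^2$, and it increases with $|p|$ and $|q|$.

### B. Two complementary estimates

For $\delta>0$, put

$$
R(k)=\frac1{(k-1)^2+\delta^2},\qquad Q=K+\delta^2N,\qquad y=\frac{64}{81\sqrt3}.
$$

**Lemma 2.** *If $f_k$ vanishes for $k$ outside a set $I$, then*

$$
V^{1/2}\le\frac{\sqrt{S_\eta}}{2\pi}\,Q\int_I|k|^{1/2}R\,dk\qquad(0\le\eta\le3), \tag{14}
$$

$$
V^{1/2}\le\frac{\sqrt{\kappa y}}{2\pi}\,Q\left(\int_Ik^2R^2dk\right)^{1/2}\qquad(\eta\ge0). \tag{15}
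$$

*Proof.* The triangle inequality in Eq. (12), together with definition (7), gives

$$
V^{1/4}\le S_\eta^{1/4}(2\pi)^{-1/2}\int_I|k|^{1/4}\|f_k\|\,dk .
$$

Equation (14) follows by the Cauchy-Schwarz inequality.

For Eq. (15), let $m=R$ on $I$ and $m=0$ elsewhere. Since $m$ is real, matrix (13) is a scalar multiple of a unitary matrix. Its squared operator norm is thus half its squared Hilbert-Schmidt norm, and Plancherel's theorem gives

$$
\int\|\mathcal K_m(x)\|_{\rm op}^2\,d^3x=\frac1{4\pi^2}\int_Ik^2R^2dk .
$$

The sharp Young inequality in $\mathbb R^3$ [12] states that $\|u*v\|_4\le\sqrt y\,\|u\|_2\|v\|_{4/3}$. Hence, for every test spinor $\varphi$,

$$
|\langle\varphi,\Psi\rangle|^2\le Q\,\langle\varphi,m(P)\varphi\rangle\le Q\,\frac{\sqrt y}{2\pi}\left(\int_Ik^2R^2dk\right)^{1/2}\|\varphi\|_{4/3}^2 .
$$

Duality and Eq. (2) complete the proof. ∎

For $I=\mathbb R$ and $\delta=1$, the integral in Eq. (15) equals $\pi$. Thus all states obey

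$$
V\le\frac{\kappa y}{4\pi}(K+N)^2 . \tag{16}
$$

### C. The sharp inequality in the well

Let $\Gamma_\eta$ be the supremum of $V/(NK)$ over the well.

**Proposition 2.** *There is a constant $\gamma>0$ such that, for $0\le\eta\le3$, all states in the well obey*

$$
V\le S_\eta\,NK\left(1-\gamma\sqrt{K/N}\right)^2 . \tag{17}
$$

*For these $\eta$, $\Gamma_\eta=S_\eta$. For all $\eta\ge0$,*

$$
\kappa/2\le\Gamma_\eta\le\kappa\sqrt5/4 . \tag{18}
$$

*Proof.* Choose $\delta=\sqrt{K/N}<1$, so that $Q=2\delta\sqrt{NK}$. Split $\Psi=\Psi'+\Psi''$ into the parts with $|k-1|\le1$ and $|k-1|>1$. Then $Q=Q'+Q''$.

For $\Psi'$ we use Eq. (14). Since $\sqrt k\le(1+k)/2$ and $\arctan\delta\ge\pi\delta/4$,

$$
\int_0^2\sqrt k\,R\,dk\le\frac2\delta\arctan\frac1\delta\le\frac\pi\delta-\frac\pi2 .
$$

For $\Psi''$ we use Eq. (15), the inequality $\kappa\le2S_\eta$, and

$$
\int_{|k-1|>1}k^2R^2dk\le\int_{|s|>1}\frac{(1+s)^2}{s^4}\,ds=\frac83 .
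$$

If $V(\Psi')^{1/2}\le C'Q'$ and $V(\Psi'')^{1/2}\le C''Q''$, the triangle and Cauchy-Schwarz inequalities give $V(\Psi)^{1/2}\le(C'+C'')Q$. Therefore

$$
V^{1/2}\le\sqrt{S_\eta NK}\;\frac\delta\pi\left(\frac\pi\delta-\frac\pi2+\sqrt{\frac{16y}3}\right).
$$

This is Eq. (17) with $\gamma=\frac12-\frac1\pi\sqrt{16y/3}$. It is positive because $16y/3<2.44<\pi^2/4$.

To prove $\Gamma_\eta\ge S_\eta$ for any $\eta\ge0$, fix a helical $f$ with $\|f\|=1$. Take $f_k=\delta^{-1/2}\phi\big((k-1)/\delta\big)f$, with $\phi$ real, continuous and compactly supported. Then

$$
N=\int\phi^2ds,\qquad K=\delta^2\int s^2\phi^2ds .
$$

Dilations are continuous in $L^4$, so $\delta^{-1/2}\Psi\to(\pi\sqrt2)^{-1}\check f\int\phi\,ds$ in $L^4$ as $\delta\to0$. Consequently,

$$
\frac V{NK}\to\frac{V(\check f)}{4\pi^4}\,\frac{\left(\int\phi\,ds\right)^4}{\int\phi^2ds\int s^2\phi^2ds}. \tag{19}
$$

For cutoffs of $\phi=1/(1+s^2)$, the last ratio tends to $4\pi^2$. This gives $\Gamma_\eta\ge S_\eta$.

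Finally, Eq. (2) gives $\Gamma_\eta\le\kappa\Gamma_1=\kappa S_1$, and Eq. (18) follows from Proposition 1. ∎

## IV. The evolution and the decay of small inputs

### A. Linear estimates

Up to a phase factor, the linear propagator is $U(t)=\exp[-it(P-1)^2/2]$. Let $\beta(k)$ be smooth, real and even, with $\beta=0$ for $|k|\le2$ and $\beta=1$ for $|k|\ge3$. Below, $\lesssim$ denotes an inequality up to a constant factor.

*Low momenta.* With $s=k-1$, Eq. (12) takes the form $U(t)\Psi=\int e^{-its^2/2}W_s\,ds$, where

$$
\|W_s\|_4^2\le\frac{\sqrt{S_1}}{2\pi}\,|k|^{1/2}\|f_k\|^2 .
$$

In the tensor square of $U(t)\Psi$, use the variable $\tau=(s^2+s'^2)/2$ and the polar angle $\theta$ of $(s,s')$, so that $ds\,ds'=d\tau\,d\theta$. Plancherel's theorem in $t$ and the Cauchy-Schwarz inequality in $\theta$ give

$$
\iint|U(t)\Psi|^4d^3x\,dt\le4\pi^2\left(\int\|W_s\|_4^2\,ds\right)^2\le S_1\left(\int|k|^{1/2}\|f_k\|^2dk\right)^2 .
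$$

Thus $(1-\beta(P))U(t)$ maps $L^2$ boundedly into $L^4_tL^4_x$.

*High momenta.* Put $u(s)=\int\beta^2(k)e^{-it(k-1)^2/2+iks}dk$. By Eq. (13), the kernel of $\beta^2(P)U(t)$ is

$$
-\frac1{8\pi^2}\int_{-1}^1(1-\zeta\,\boldsymbol\sigma\cdot\hat x)\,u''(r\zeta)\,d\zeta .
$$

Estimating it directly, or after integration by parts, bounds it by a constant times either of

$$
\sup_{|s|\le r}|u''(s)|,\qquad\max_\pm\left(\frac{|u'(\pm r)|}r+\frac{|u(\pm r)|}{r^2}\right). \tag{20}
$$

We claim that the kernel is $O(|t|^{-3/2})$, uniformly in $x$.

For $|t|\le1$, replacing $\beta$ by 1 changes the kernel by a bounded function. It replaces $u$ by $u_0=(2\pi/it)^{1/2}e^{is+is^2/(2t)}$. The first bound in (20) then applies for $r^2\le|t|$, and the second for $r^2\ge|t|$.

For $|t|\ge1$ and $r\le|t|/2$, the derivative of the phase in $u$ has modulus at least $|t||k-1|/2$ on the support of $\beta$. Repeated integration by parts gives $u''=O(t^{-2})$.

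For $|t|\ge1$ and $r\ge|t|/2$, note that $u$ equals $u_0$ minus the convolution of $u_0$ with a Schwartz function. Hence $|u|\lesssim|t|^{-1/2}$ and $|u'(\pm r)|\lesssim r|t|^{-3/2}$, and the second bound applies. This proves the claim.

By the standard Strichartz argument [13], this decay rate and boundedness in $L^2$ imply that $\beta(P)U(t)$ maps $L^2$ boundedly into $L^4_tL^3_x$.

### B. The nonlinear equation: proof of Theorem 3

Define

$$
\|\Psi\|_X=\|\Psi\|_{L^4_t(L^4\cap L^6)}+\|\nabla\Psi\|_{L^4_t(L^3+L^4)},\qquad Y=L^{4/3}_t\big(L^{3/2}\cap L^{4/3}\big).
$$

The linear estimates, with the Bernstein and Sobolev inequalities, give $\|U(t)\Psi_0\|_X\lesssim\|\Psi_0\|_{H^1}$. By duality, they also give $\|\int U(-t)G\,dt\|_2\lesssim\|G\|_Y$.

The Christ-Kiselev lemma [14] states that a bounded integral operator from $L^p_t$ to $L^q_t$ remains bounded after restriction to $t'<t$, if $p<q$. Here $4/3<4$, so

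$$
\left\|\int_0^tU(t-t')\,G\,dt'\right\|_{X\cap L^\infty_tH^1}\lesssim\|G\|_Y+\|\nabla G\|_Y .
$$

Apply Hölder's inequality with two undifferentiated factors in $L^4$, $L^{24/5}$ or $L^6$. This gives

$$
\|G(\Psi)\|_Y+\|\nabla G(\Psi)\|_Y\lesssim\|\Psi\|_{L^4_t(L^4\cap L^6)}^2\|\Psi\|_X , \tag{21}
$$

and the corresponding trilinear bound for differences.

For small $\|\Psi_0\|_{H^1}$, the Duhamel map is therefore a contraction on a small ball of $X$, on the whole time axis. The integral $\int U(-t)G\,dt$ converges in $H^1$, which gives the asymptotically linear evolution. In the well $\|\Psi_0\|_{H^1}^2\le5N$, so Theorem 3 follows. ∎

For arbitrary inputs and a time interval of length $T$,

$$
\|\Psi\|_{L^4_t(L^4\cap L^6)}\lesssim T^{1/4}\|\Psi\|_{L^\infty_tH^1}.
$$

Equation (21) then gives a unique solution, continuous in $H^1$, for a time depending only on $\|\Psi_0\|_{H^1}$. Conservation of $N$ and $E$ follows by the usual regularization [15].

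## V. The existence interval and stability of the solitons

### A. The two edges of the interval

Write $\Psi=\sqrt N\,\Phi$, and let $\mathcal W=\{\Phi:\|\Phi\|_2=1,\ K(\Phi)<1\}$. Optimal solitons correspond to minimizers of

$$
e(N)=\inf_{\mathcal W}\left[K(\Phi)-NV(\Phi)\right].
$$

Set $N_{\min}=1/\Gamma_\eta$, so that $e(N)<0$ precisely when $N>N_{\min}$. Equation (18) gives the first part of Eq. (6).

For $N<N_{\min}$, the functional is positive on $\mathcal W$. Its infimum is zero because $K$ can be arbitrarily small, so there is no minimizer. Further, Lemma 1 gives $K\le2V\le2\Gamma_\eta NK$ for every metastable soliton $\Psi$. This proves Theorem 1(c).

Let $v=\sup_{\mathcal W}V$. By Eq. (16), $v\le\kappa y/\pi$. The function

$$
d(N)\equiv e(N)+Nv=\inf_{\mathcal W}\left[K+N(v-V)\right]
$$

is continuous, nondecreasing, and at most 1. Define $N_{\max}=\sup\{N:d(N)<1\}$.

Since $1/v\ge\pi/(\kappa y)>2/\kappa\ge N_{\min}$, we have $e(1/v)<0$, that is, $d(1/v)<1$. Hence

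$$
N_{\max}>\frac1v\ge\frac{81\sqrt3\,\pi}{64\,\kappa},
$$

which completes Eq. (6).

Suppose that a minimizer $\Phi$ exists at some $N$. Then $K(\Phi)<1$ and $K(\Phi)+N(v-V(\Phi))\le1$. It follows that $d(N')<1$ for every $N'<N$. Thus there is no minimizer for $N>N_{\max}$.

### B. Existence

**Lemma 3.** *For $N_{\min}<N<N_{\max}$, every minimizing sequence in $\mathcal W$ has a subsequence which, after translations, converges in $H^1$ to a minimizer.*

*Proof.* Let $\Phi_j$ be the sequence. It stays away from the rim of the well, because

$$
\limsup K(\Phi_j)\le d(N)<1 . \tag{22}
$$

Also, $\liminf V(\Phi_j)\ge-e(N)/N>0$. By Lions' lemma [16], a bounded sequence in $H^1$ that does not vanish in $L^4$ has, after translations, a subsequence with a nonzero weak limit $\Phi$.

Write $\Phi_j=\Phi+\rho_j$. Let $n',K',V'$ be the norm and the two energy terms of $\Phi$. Let $n'',K'',V''$ be the limits of those of $\rho_j$, along a further subsequence. For real $p,q$, these three quantities for $p\Phi+q\rho_j$ tend to

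$$
p^2n'+q^2n'',\qquad p^2K'+q^2K'',\qquad p^4V'+q^4V'' .
$$

The mixed quadratic terms vanish by weak convergence. The mixed quartic terms vanish because $\rho_j$ is bounded in $L^4$ and tends to zero locally in $L^4$.

Suppose $n''>0$, and take $p^2=1+s/n'$, $q^2=1-s/n''$. By Eq. (22), for small $|s|$ and large $j$ the normalized states lie in $\mathcal W$. Their limiting value of $K-NV$ is a strictly concave quadratic in $s$, equal to $e(N)$ at $s=0$. It falls below $e(N)$ for some small $s$, which is impossible.

Hence $n''=0$, and $V''=0$ by interpolation. Now $\Phi\in\mathcal W$, and

$$
e(N)=K'-NV'+K''\ge e(N)+K'' .
$$

So $K''=0$, the convergence is strong, and $\Phi$ is a minimizer. ∎

The resulting soliton has $V>K$. Hence $E<-N/2$, and $\varepsilon>0$ by Eq. (5).

To see that $N_{\max}$ is finite, apply Eq. (4) to the soliton. In terms of $\Phi$ it gives $3NV\le2(K+\sqrt K)$, whence $e(N)\ge(K-2\sqrt K)/3\ge-1/3$. Together with $d(N)<1$, this yields

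$$
\frac1v<N_{\max}\le\frac4{3v}.
$$

Theorem 1(a) is proved.

### C. Stability

We use the argument of Cazenave and Lions [17], after checking that perturbed solutions cannot leave the well.

Let inputs $\Psi_j(0)$ approach the set of optimal solitons. Their norms $N_j$ tend to $N$. Put $\Phi_j(t)=\Psi_j(t)/\sqrt{N_j}$. The quantity $e_j=K(\Phi_j)-N_jV(\Phi_j)$ is conserved and tends to $e(N)$.

All minimizers have $K\le d(N)<1$, so $\Phi_j(0)\in\mathcal W$ for large $j$. As long as $\Phi_j(t)\in\mathcal W$,

$$
K(\Phi_j(t))\le e_j+N_jv\to d(N)<1 .
$$

By continuity, the solution never reaches the rim. It is bounded in $H^1$, and is therefore global by Section IV.

For any times $t_j$, the states $\Phi_j(t_j)$ form a minimizing sequence. By Lemma 3, their distance from the set of minimizers tends to zero. This proves Theorem 1(b). ∎

### D. The vicinity of the threshold: proof of Theorem 2

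For $0\le\eta\le3$, Proposition 2 gives $N_{\min}=1/S_\eta$. By Eq. (17), $K-N_{\min}V>0$ throughout $\mathcal W$, so there is no minimizer at the threshold.

Above the threshold, a minimizer $\Phi$ has $K<NV$, and Eq. (17) implies

$$
\gamma\sqrt{K(\Phi)}<1-\sqrt{N_{\min}/N}.
$$

Since $V(\Phi)\le S_\eta K(\Phi)$ and $0<\varepsilon<2NV(\Phi)$, part (a) follows.

The bounds in part (b) follow from Proposition 1. For states (8), each $f_k$ is a real multiple of the spherical wave $f_0$ of Section II C. Conversely, every such family of shells gives a state (8). In this class, Eqs. (14) and (17) therefore hold with $S_1$ replaced by the value $8/15$ of Eq. (11). Equation (19) with $f=f_0$ shows that this constant is sharp. Thus the class contains states of the well with $E<-N/2$ if and only if $N>15/8$.

For $15/8<N\le\pi/y$, the infimum of $K-NV$ over the class is negative and $Nv\le1$. Minimizing sequences again stay away from the rim. Since $|\Phi_j|$ is radial, they are precompact in $L^4$ [18], and the proof of Lemma 3 applies without translations. Both $P$ and multiplication by $|\Psi|^2$ preserve the form (8), so the restricted minimizer solves the full stationary equation. ∎

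## VI. Conclusion

Weyl SOC does support stable 3D solitons, but the interval $0\le N\le N_{\max}$ of Refs. [1, 2] must be replaced by $N_{\min}<N<N_{\max}$. The corrected interval is never empty, since $N_{\max}/N_{\min}>3.4$ for every $\eta\ge0$.

Equation (3) shows how a scaling estimate can miss the threshold. A profile of fixed shape with $b>0$ has an optimal width even when the nonlinearity is switched off. That minimum lies above the bottom of the linear band, and it disappears once the shape is allowed to vary.

In physical units, $\lambda N=4\pi|a_s|k_{\rm SO}\mathcal N$, where $a_s$ is the scattering length, $k_{\rm SO}$ the SOC wavenumber and $\mathcal N$ the number of atoms. For $\eta=1$ the threshold is thus located within 5%:

$$
0.1423<|a_s|\,k_{\rm SO}\,\mathcal N_{\min}<0.1493 .
$$

Several questions remain open. We conjecture that $S_1=8/15$, which would make $15/8$ the threshold without any symmetry assumption. Theorem 1 does not exclude non-optimal local minima, with energy above the band edge, for $N_{\min}/2\le N\le N_{\min}$. It also does not decide the endpoint $N=N_{\max}$. Stability is established for the set of optimal solitons, whose uniqueness and SV or MM structure are not proved here.
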